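\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\D}{\operatorname{D}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\sg}{\mathcal D^b_{sg}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\m}{\Lambda}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\newcommand{\tri}[3]{\left[\begin{smallmatrix}#1&#2\\0&#3\end{smallmatrix}\right]}

\title[Monomorphism models of singularity categories]
{Monomorphism models of singularity categories \\ and Gorenstein algebras of dimension at most two}
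\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which singularity categories of Gorenstein algebras are stable monomorphism categories. Every recollement of such a category by stable module categories of selfinjective algebras, with embeddings given by bimodules, is shown to be the recollement of a bimodule monomorphism category. Decompositions of any length are realized by triangular algebras of Gorenstein dimension at most one. For $2$-periodic singularity categories with finite Grothendieck group the answer is complete. A model of dimension at most two exists if and only if a monomorphism model exists, and if and only if the category is glued from stable categories of truncated polynomial algebras. The proof extends to Gorenstein algebras the theorems of Dlab--Ringel and Zacharia on global dimension two. A $16$-dimensional algebra shows that two cannot be replaced by three. The isolated hypersurface singularities having a model of dimension at most two are determined.

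\vskip5pt
{\it Keywords$:$} bimodule monomorphism category, Gorenstein-projective module, singularity category, recollement, heredity ideal, Cartan determinant
\end{abstract}
\maketitle

\section{\bf Introduction and preliminaries}

\subsection{} The ground field $k$ is algebraically closed. Algebras, modules and bimodules are finite-dimensional, modules are left modules unless stated otherwise, and functors are $k$-linear. Put $\D=\Hom_k(-,k)$ and $R_j=k[x]/(x^j)$. An algebra $\m$ is Gorenstein if $_\m\m$ and $\m_\m$ have finite injective dimension. The common value is its {\it Gorenstein dimension} $\gd\m$. Two algebras are {\it singularly equivalent} if their singularity categories $\sg(\m)=\mathcal D^b(\m\mbox{-mod})/K^b({\rm proj}\,\m)$ are triangle equivalent.

B.-L. Xiong, P. Zhang and Y.-H. Zhang [XZZ] attach to a bimodule $_AM_B$ the category $\mathscr S(A,M,B)$ of monomorphisms $M\otimes_BV\to U$. When $M_B$ is projective, they identify it with the perpendicular category of a cotilting module of injective dimension at most one. When $A$ and $B$ are selfinjective and $M$ is projective on both sides, it is the category of Gorenstein-projective modules over $\tri AMB$, and its stable category is a recollement of $\sg(A)$ and $\sg(B)$ ([XZZ, Thms. 1.1, 1.3]).

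It is natural to ask how much of the theory of Gorenstein-projective modules can be reached in this way. If $\gd\m\le1$, these modules are just the submodules of projective modules, a description which is effective in classification problems (see e.g. [RZ], [S]). For $\gd\m\ge2$ the description fails over $\m$ itself, but it may hold over a singularly equivalent algebra. This paper studies when it does.

\subsection{} A {\it semiorthogonal decomposition} $\mathcal T=\langle\mathcal T_1,\dots,\mathcal T_n\rangle$ consists of triangulated subcategories which generate $\mathcal T$ as a triangulated category and satisfy $\Hom(\mathcal T_s,\mathcal T_r)=0$ for $s>r$. A recollement gives the decomposition $\langle\Ima i_*,\Ima j_!\rangle$. A functor $\sg(A)\to\sg(\m)$ is {\it standard} if it is isomorphic to $X\Lo_A-$, where $X$ is a bounded complex of bimodules which is perfect on each side. These are the functors used by Z. Wang [W].

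By a {\it tower} over algebras $A_1,\dots,A_n$ we mean an algebra $\Gamma=\Gamma_n$, where
$$\Gamma_1=A_1,\qquad \Gamma_r=\tri{\Gamma_{r-1}}{M_r}{A_r}\quad(2\le r\le n),$$
and each bimodule $M_r$ is projective on both sides. Suppose that all $A_r$ are selfinjective. By [Z, Thm. 1.4], the Gorenstein-projective $\Gamma_r$-modules are the objects of $\mathscr S(\Gamma_{r-1},M_r,A_r)$ with Gorenstein-projective cokernel. So they form an iterated bimodule monomorphism category.

Our first result is a converse to the recollement theorem of [XZZ].

\begin{thm}\label{glue}
Let $\m,A_1,\dots,A_n$ be Gorenstein algebras. Assume that $\sg(\m)=\langle\mathcal T_1,\dots,\mathcal T_n\rangle$, where $\mathcal T_r$ is the image of a fully faithful standard functor $\sg(A_r)\to\sg(\m)$. Then $\m$ is singularly equivalent to a Gorenstein tower $\Gamma$ over $A_1,\dots,A_n$ with
$$\gd\Gamma\le\max\{1,\gd A_1,\dots,\gd A_n\}.$$
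If $n=2$ and $A_1,A_2$ are selfinjective, then $\sg(\m)\cong\overline{\mathscr S(A_1,M_2,A_2)}$, and the decomposition corresponds to the recollement of {\rm [XZZ, Thm. 1.3]}.
\end{thm}

Gluing along a bimodule is well known for dg categories ([KL]). Here the glued object is an ordinary algebra, and the bound depends neither on $n$ nor on $\gd\m$.

\begin{cor}\label{tensor}
Let $B$ be selfinjective. Let $A$ have finite global dimension, and assume that $\mathcal D^b(A\mbox{\rm -mod})$ has a full exceptional sequence. Then $A\otimes_kB$ is singularly equivalent to a tower over copies of $B$ of Gorenstein dimension at most one.
\end{cor}

This covers all quasi-hereditary algebras $A$ and all acyclic quivers with arbitrary relations. In particular it covers the separated monomorphism categories over selfinjective algebras of [LZ]. Note that $\gd(A\otimes_kB)$ is the global dimension of $A$.

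\subsection{} In the opposite direction, small Gorenstein dimension can force a decomposition. An ideal $\m e\m$, with $e$ an idempotent, will be called a {\it heredity ideal of order $j$} if
\begin{itemize}
\item $e\m e\cong R_j$, and both $\m e$ and $e\m$ are free over $e\m e$;
\item the multiplication map $\m e\otimes_{e\m e}e\m\to\m$ is injective.
\end{itemize}
For $j=1$ this is a heredity ideal in the usual sense. We call a triangulated category {\it $2$-periodic} if $X\cong X[2]$ for each object $X$; no naturality is required. Let $C_\m$ be the Cartan matrix of $\m$. Its cokernel is $K_0(\sg(\m))$, so this group is finite exactly when $\det C_\m\ne0$.

\begin{thm}\label{strat}
Let $\m$ be a Gorenstein algebra with $\gd\m\le2$ and $\det C_\m\ne0$, such that $\sg(\m)$ is $2$-periodic. Then there are ideals $0=I_0\subset I_1\subset\cdots\subset I_n=\m$ such that each $I_r/I_{r-1}$ is a heredity ideal of $\m/I_{r-1}$ of some order $j_r\ge1$. Moreover $\det C_\m=j_1\cdots j_n$, and $\sg(\m)$ has a semiorthogonal decomposition with components $\sg(R_{j_n}),\dots,\sg(R_{j_1})$.
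\end{thm}

If $\sg(\m)=0$, then all $j_r=1$. We then recover the theorem of V. Dlab and C. M. Ringel [DR] that algebras of global dimension two are quasi-hereditary, and that of D. Zacharia [Za] that their Cartan determinant is $1$. The idea of starting from a smallest object is taken from these papers.

Theorems \ref{glue} and \ref{strat} lead to the main result, whose last condition involves only the triangulated structure.

\begin{thm}\label{main}
Let $\m$ be a Gorenstein algebra, of any Gorenstein dimension, such that $\sg(\m)$ is $2$-periodic and $\det C_\m\ne0$. The following are equivalent$:$

{\rm (i)} \ $\m$ is singularly equivalent to a Gorenstein algebra $\Gamma$ with $\gd\Gamma\le2;$

{\rm (ii)} \ $\m$ is singularly equivalent to a Gorenstein algebra $\Gamma$ with $\gd\Gamma\le1;$

{\rm (iii)} \ $\m$ is singularly equivalent to a tower $\Gamma$ over algebras $R_{j_1},\dots,R_{j_n}$ with $\gd\Gamma\le1;$

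{\rm (iv)} \ $\sg(\m)$ has a semiorthogonal decomposition in which each component is triangle equivalent to some $\sg(R_j)$.
\end{thm}

The hypotheses hold for $A\otimes_kR_j$ whenever $A$ has finite global dimension. This includes the invariant subspaces of nilpotent operators and the differential modules of [RZ].

\subsection{} Monomorphism models do not always exist.

\begin{cor}\label{obstruction}
$(1)$ \ There is a $16$-dimensional algebra $\m$ with $\gd\m=3$ which satisfies the hypotheses of Theorem \ref{main} and none of its four conditions.

$(2)$ \ Let $R=\mathbb C[[z_0,\dots,z_d]]/(f)$ be an isolated singularity, with $R$ not regular. Its singularity category is equivalent to that of a Gorenstein $\mathbb C$-algebra $\Gamma$ with $\gd\Gamma\le2$ if and only if either $d$ is even and $R$ is of type $A$, or $d$ is odd and $R$ is of type $A_1$.
\end{cor}

For simple singularities of odd dimension, M. Kalck, C. Klapproth and N. Pavic [KKP] have obstructions which need no bound on $\gd\Gamma$. Part (2) also excludes the even-dimensional singularities of types $D$ and $E$, under that bound.

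We do not settle the question in general. Outside the hypotheses of Theorem \ref{main} we obtain a sufficient condition (Theorem \ref{glue}) and necessary conditions (Section 3), but no characterization. See Subsection 5.3.

\subsection{\bf Facts on Gorenstein algebras} Let $\m$ be Gorenstein and let $\GP(\m)$ be the category of Gorenstein-projective modules. We use the following standard facts ([AB], [AR], [Buch]).

(G1) \ $\GP(\m)={}^\perp\m$, and its objects are the cycles of the acyclic complexes of projective modules. Such a cycle is projective if it has finite projective dimension. Dually, a cycle of an acyclic complex of injective modules is injective if it has finite injective dimension.

(G2) \ A module has finite projective dimension if and only if it has finite injective dimension.

(G3) \ For each module $N$ there is an exact sequence $0\to K\to M\to N\to0$ with $M\in\GP(\m)$ and $K$ of finite projective dimension.

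(G4) \ The stable category of $\GP(\m)$ is $\sg(\m)$. For $X,Y\in\GP(\m)$ and $r\ge1$ one has $\Ext^r_\m(X,Y)=\underline{\Hom}(X,Y[r])$.

(G5) \ A tensor product of Gorenstein algebras is Gorenstein, and the Gorenstein dimensions add.

Finally, an adjoint pair of triangle functors between bounded derived categories, both of which preserve perfect complexes, induces an adjoint pair between the singularity categories, with the induced unit and counit ([O, Sect. 1]).

\section{\bf Gluing singularity categories along bimodules}

\subsection{} Let $\Gamma=\tri AMB$, with diagonal idempotents $e_1,e_2$. As in [XZZ], a $\Gamma$-module is written $\col UV$, with a structure map $M\otimes_BV\to U$. The bound in Theorem \ref{glue} comes from choosing $M$ to be Gorenstein-projective as a bimodule.

\begin{lem}\label{dimension}
Let $A$ and $B$ be Gorenstein, and let $M\in\GP(A\otimes_kB^{op})$ have finite projective dimension on each side. Then $M$ is projective on each side, and $\Gamma$ is Gorenstein with $\gd\Gamma\le\max\{1,\gd A,\gd B\}$.
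\end{lem}

\begin{proof}
Write $M$ as a cycle of an acyclic complex $P^\bullet$ of projective bimodules. Since $M$ has finite projective dimension over $A$, so do all cycles of $P^\bullet$. By (G1) they are projective over $A$. Thus $_AM$ is projective and $P^\bullet$ is contractible over $A$. Likewise $M_B$ is projective.

We claim that $\Hom_A(M,A)$ is an injective $B$-module. It is a cycle of the acyclic complex $\Hom_A(P^\bullet,A)$, whose terms are injective over $B$ because $\Hom_A(A\otimes_kB,A)\cong\D(B_B)\otimes_kA$. The exact functor $\Hom_A(M,-)$ sends $\D(A_A)$ to the injective $B$-module $\D M$. Applying it to a finite injective coresolution of $_AA$, we see that $\Hom_A(M,A)$ has finite injective dimension. The claim follows from (G1).

The functors $U\mapsto\col U{\Hom_A(M,U)}$ and $V\mapsto\col0V$ are exact and preserve injective modules. Consider the exact sequences
$$0\to\col A0\to\col A{\Hom_A(M,A)}\to\col0{\Hom_A(M,A)}\to0,\qquad
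0\to\col M0\to\col MB\to\col0B\to0.$$
By the first, $\Gamma e_1=\col A0$ has injective dimension at most $\max\{1,\gd A\}$. Since $\col M0\in\add\Gamma e_1$, the second gives the required bound for $\Gamma e_2=\col MB$. For the right regular module, apply this to $\Gamma^{op}\cong\tri{B^{op}}M{A^{op}}$.
\end{proof}

\begin{lem}\label{perfect}
Let $M$ be projective on each side. Put $i_*=\Gamma e_1\otimes_A-$ and $j_!=\Gamma e_2\otimes_B-$. The images of these functors generate $\mathcal D^b(\Gamma\mbox{\rm -mod})$. A bounded complex $L$ of $\Gamma$-modules is perfect if and only if $e_1L$ and $e_2L$ are perfect over $A$ and $B$, respectively. The corresponding statements hold for right modules.
\end{lem}

\begin{proof}
The functors $i_*,j_!,e_1(-),e_2(-)$ are exact and preserve projective modules. The cone of the counit $j_!e_2L\to L$ is isomorphic to $i_*U$, where $U$ is the cone of $M\otimes_Be_2L\to e_1L$. Both assertions follow.
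\end{proof}

\subsection{} Let $\m$ and $A$ be Gorenstein. Call a $\m$-$A$-bimodule $X$ {\it admissible} if $_\m X$ is projective and $X_A$ has finite projective dimension.

Up to a shift, every standard functor is given by an admissible bimodule. Indeed, a sufficiently high syzygy in a projective bimodule resolution of the given complex is projective on both sides. A shift of this syzygy differs from the complex by a perfect complex of bimodules, and tensoring with the latter sends every bounded complex to a perfect one.

Let $X$ be admissible. The exact functor $\Hom_\m(X,-)$ sends $\D(\m_\m)$ to $\D X$, which has finite injective dimension over $A$. Hence $\Hom_\m(X,\m)$ has finite injective dimension over $A$, and by (G2) it has finite projective dimension. So $(X\Lo_A-,\ \Hom_\m(X,-))$ is an adjoint pair between $\sg(A)$ and $\sg(\m)$.

\begin{prop}\label{two}
Let $\m,A,B$ be Gorenstein, and let $_\m X_A$ and $_\m Y_B$ be admissible. Assume that $F=X\Lo_A-$ and $G=Y\Lo_B-$ are fully faithful on the singularity categories, and that $\Hom(\Ima G,\Ima F)=0$. Then there are a bimodule $M$ as in Lemma \ref{dimension} and an admissible $\m$-$\Gamma$-bimodule $Z$ such that $H=Z\Lo_\Gamma-:\sg(\Gamma)\to\sg(\m)$ is fully faithful, $Hi_*\cong F$ and $Hj_!\cong G$.
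\end{prop}

\begin{proof}
Let $N=\Hom_\m(X,Y)$, with $(afb)(u)=f(ua)b$. Then $_AN\in\add\Hom_\m(X,\m)$ and $N_B\in\add Y_B$, so $N$ has finite projective dimension on each side. By (G3) and (G5) there is an exact sequence of bimodules
$$0\longrightarrow K\longrightarrow M\stackrel\pi\longrightarrow N\longrightarrow0$$
with $M\in\GP(A\otimes_kB^{op})$ and $K$ of finite projective dimension as a bimodule. Then $M$ satisfies the hypotheses of Lemma \ref{dimension}.

Make $Z=X\oplus Y$ into a $\m$-$\Gamma$-bimodule by
$$(u,v)\left[\begin{smallmatrix}a&m\\0&b\end{smallmatrix}\right]=(ua,\ \pi(m)(u)+vb).$$
Since $Ze_1=X$ and $Ze_2=Y$, it is admissible by Lemma \ref{perfect}, and $Hi_*\cong F$, $Hj_!\cong G$.

It remains to show that the unit $\eta_L:L\to\Hom_\m(Z,Z\Lo_\Gamma L)$ is invertible in $\sg(\Gamma)$. By Lemma \ref{perfect} we may take $L=i_*U$ or $L=j_!V$, and it suffices to check $e_1\eta_L$ in $\sg(A)$ and $e_2\eta_L$ in $\sg(B)$. Let $F'$ and $G'$ be the right adjoints of $F$ and $G$. Then $e_1\Hom_\m(Z,-)=F'$ and $e_2\Hom_\m(Z,-)=G'$.

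For $L=i_*U$ the two maps are the unit $U\to F'FU$ and the map $0\to G'FU$. The first is invertible because $F$ is fully faithful. The second is invertible because $\Hom(V,G'FU)=\Hom(GV,FU)=0$ for all $V$.

For $L=j_!V$ the map $e_2\eta_L$ is the unit $V\to G'GV$, which is invertible. The map $e_1\eta_L$ is
$$\pi\otimes1:\ M\otimes_BV\longrightarrow N\Lo_BV\cong\Hom_\m(X,Y\Lo_BV).$$
Its cone $K\Lo_BV[1]$ is perfect over $A$, because $K$ is a perfect bimodule.
\end{proof}

\subsection{Proof of Theorem \ref{glue}} Represent the given functors, up to shifts, by admissible bimodules. We construct inductively towers $\Gamma_r$ and admissible $\m$-$\Gamma_r$-bimodules inducing equivalences $\sg(\Gamma_r)\cong\langle\mathcal T_1,\dots,\mathcal T_r\rangle$. The case $r=1$ is the hypothesis. For the inductive step apply Proposition \ref{two} with $A=\Gamma_{r-1}$ and $B=A_r$. By Lemma \ref{perfect}, the image of $H$ is generated by the images of $F$ and $G$. Lemma \ref{dimension} gives the bound on $\gd\Gamma_r$.

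Let $n=2$ and let $A_1,A_2$ be selfinjective. Then $\GP(\Gamma)=\mathscr S(A_1,M_2,A_2)$ by [Z, Thm. 1.4], and $i_*,j_!$ are the functors of the same names in [XZZ, Sect. 3]. \hfill$\square$

\subsection{Proof of Corollary \ref{tensor}} Let $E_1,\dots,E_n$ be a full exceptional sequence. The complexes $E_r\otimes_kB$ of $(A\otimes_kB)$-$B$-bimodules are perfect on each side. They give the functors $F_r=E_r\otimes_k-$, with right adjoints $F_r'=\mathbf R\!\Hom_A(E_r,-)$. We have $F_s'F_r=\mathbf R\!\Hom_A(E_s,E_r)\otimes_k-$. So the unit of $F_r$ is invertible, and $F_s'F_r=0$ for $s>r$. Each simple $A\otimes_kB$-module is a tensor product of simple modules, so the images of the $F_r$ generate. Now apply Theorem \ref{glue}. \hfill$\square$

\section{\bf Proof of Theorem \ref{strat}}

\subsection{} In this section $\m\ne0$ is a Gorenstein algebra with $\gd\m\le2$. The kernel $K$ of a map $f$ between Gorenstein-projective modules is then Gorenstein-projective, since
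$$\Ext^r_\m(K,\m)\cong\Ext^{r+2}_\m({\rm Coker}f,\m)=0\qquad(r\ge1).$$
Fix a nonzero $X\in\GP(\m)$ of least dimension. Each nonzero map from $X$ to a Gorenstein-projective module is injective, so $\End_\m(X)=k$. Let $\mathscr W\subseteq\GP(\m)$ consist of the modules having a filtration with all factors isomorphic to $X$. By Ringel's simplification theorem [R, 1.2], $\mathscr W$ is an exact abelian subcategory of $\m$-mod, closed under extensions, and $X$ is its only simple object.

\begin{lem}\label{wide}
$(1)$ \ If $K\ne0$ is a Gorenstein-projective submodule of some $Y\in\mathscr W$, then $K$ contains a copy of $X$.

$(2)$ \ There are a finite-dimensional local algebra $W$ and a $\m$-$W$-bimodule $P$, free over $W$, such that $P\otimes_W-:W\mbox{\rm -mod}\to\mathscr W$ is an equivalence.

$(3)$ \ The induced maps $\Ext^r_W(U,V)\to\Ext^r_\m(P\otimes_WU,P\otimes_WV)$ are bijective for $r=1$ and injective for $r=2$.
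\end{lem}

\begin{proof}
(1) Let $0=Y_0\subset Y_1\subset\cdots\subset Y$ have factors $X$. Each $K\cap Y_r=\Ker(K\to Y/Y_r)$ is Gorenstein-projective. The first nonzero one embeds in $X$, so it is isomorphic to $X$.

(2) Let $Y\in\mathscr W$ satisfy $\dim\Hom_\m(X,Y)=1$. As $Y$ is a submodule of a projective module, some $f:Y\to\m$ is nonzero on the unique copy of $X$ in $Y$. By (1), $\Ker f=0$. Hence $\dim Y\le\dim\m$, and we may choose such a $Y$ of largest dimension. A nonsplit sequence $0\to Y\to Y'\to X\to0$ would give $\dim\Hom_\m(X,Y')=1$. So $\Ext^1_\m(X,Y)=0$, and $Y$ is an injective cogenerator of $\mathscr W$. It follows that $\mathscr W\cong W$-mod for a finite-dimensional local algebra $W$. The exact functor $W\mbox{-mod}\to\m$-mod has the form $P\otimes_W-$ with $P_W$ flat, hence free.

(3) The case $r=1$ holds because $\mathscr W$ is closed under extensions. For $r=2$, write an element as the Yoneda product of $\alpha\in\Ext^1(U',V)$ with a sequence $0\to U'\to E\to U\to0$ in $\mathscr W$. In either category, the product vanishes exactly when $\alpha$ comes from $\Ext^1(E,V)$. So the case $r=1$ gives injectivity.
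\end{proof}

We shall use the Golod--Shafarevich inequality in Vinberg's form [V]: a finite-dimensional local algebra $W\ne k$ satisfies
$$\dim\Ext^2_W(k,k)>\tfrac14\big(\dim\Ext^1_W(k,k)\big)^2.$$

\begin{prop}\label{dichotomy}
Assume in addition that $\sg(\m)$ is $2$-periodic. Then one of the following holds$:$

{\rm (a)} \ $\underline{\End}(X)=k$ and $\underline{\Hom}(X,X[1])=0;$

{\rm (b)} \ $\m$ has a heredity ideal of some order $j\ge1$.

\noindent In case {\rm (a)}, $\det C_\m=0$.
\end{prop}

\begin{proof}
Suppose (a) holds. Since $X\cong X[2]$, the long exact sequence obtained by applying $\underline{\Hom}(X,-)$ to a triangle is periodic. So $Y\mapsto\dim\underline{\Hom}(X,Y)-\dim\underline{\Hom}(X,Y[1])$ defines a homomorphism $K_0(\sg(\m))\to\mathbb Z$. It takes the value $1$ on $X$, and hence $\det C_\m=0$. From now on assume that (a) fails.

\vskip5pt
{\bf Step 1.} {\it $W\cong R_j$ for some $j\ge1$, and $_\m P$ is projective.}

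If $X$ is projective, then $W=k$ and $P=X$. Otherwise $\underline{\End}(X)=k$. As (a) fails, $\Ext^1_\m(X,X)\ne0$, so $W\ne k$. Periodicity gives $\Ext^2_\m(X,X)\cong k$, and each nonzero element of this space is an isomorphism $X\to X[2]$. By Lemma \ref{wide}(3), $\dim\Ext^2_W(k,k)\le1$. The inequality above forces $\dim\Ext^1_W(k,k)=1$. So $W\cong R_j$ with $j\ge2$, and a generator of $\Ext^2_W(k,k)$ gives an isomorphism $u:X\to X[2]$.

The space $\Hom_\m(P,X)\cong\Hom_W(W,k)$ is spanned by one map $\pi$. The composite $u\pi$ comes from $\Ext^2_W(W,k)=0$. Since $u$ is invertible, $\pi$ vanishes in $\sg(\m)$, and so $\underline{\Hom}(P,X)=0$. Also $\underline{\Hom}(P,X[1])\cong\Ext^1_W(W,k)=0$. By periodicity $\underline{\Hom}(P,X[r])=0$ for all $r$. As $P$ is filtered by $X$, we get $\underline{\End}(P)=0$. Thus $P$ is projective.

\vskip5pt
{\bf Step 2.} Write $P=\m e$, so that $e\m e=W$. We know that $\m e$ is free over $W$. The functor $\Hom_W(-,e\m)\cong\Hom_\m(P\otimes_W-,\m)$ is exact, because $\mathscr W\subseteq{}^\perp\m$. So $e\m$ is injective over $W\cong R_j$, hence free.

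Let $K$ be the kernel of $\m e\otimes_We\m\to\m$. It is a Gorenstein-projective submodule of an object of $\mathscr W$, and $eK=0$. Since $eX\cong\Hom_\m(P,X)\ne0$, Lemma \ref{wide}(1) gives $K=0$. This proves (b).
\end{proof}

\subsection{} The next lemma allows induction.

\begin{lem}\label{quotient}
Let $I=\m e\m$ be a heredity ideal of order $j$, and put $\bar\m=\m/I$. Then $\bar\m$ is zero or Gorenstein with $\gd\bar\m\le2$, and $\det C_\m=j\det C_{\bar\m}$. Moreover $\sg(\m)=\langle\mathcal T_1,\mathcal T_2\rangle$ with $\mathcal T_1\cong\sg(\bar\m)$ and $\mathcal T_2\cong\sg(R_j)$.
\end{lem}

\begin{proof}
Put $W=e\m e$. The ideal $I\cong\m e\otimes_We\m$ is idempotent and projective on both sides. Hence $\bar\m\Lo_\m\bar\m\cong\bar\m$, and the restriction functor $\iota$ is fully faithful on bounded derived categories. The sequence $0\to I\to\m\to\bar\m\to0$ shows that $\bar\m$ has injective dimension at most $2$ over $\m$, and therefore over $\bar\m$. The same holds on the right.

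For a primitive idempotent $f$ we have $If\in\add\m e$. So the dimension vectors of $\m f$ and $\bar\m f$ differ by a multiple of that of $\m e$. Column operations now make $C_\m$ block triangular, with diagonal blocks $C_{\bar\m}$ and $(j)$.

Both adjoint pairs $(\bar\m\Lo_\m-,\ \iota)$ and $(\m e\otimes_W-,\ e(-))$ preserve bounded complexes and perfect complexes. The counit of the first and the unit of the second are invertible. Hence $\iota$ and $\m e\otimes_W-$ are fully faithful on singularity categories. Let $\mathcal T_1$ and $\mathcal T_2$ be their images. Since $e\bar\m=0$, we have $\Hom(\mathcal T_2,\mathcal T_1)=0$. The triangles
$$\m e\otimes_WeL\longrightarrow L\longrightarrow\iota(\bar\m\Lo_\m L)\longrightarrow(\m e\otimes_WeL)[1]$$
show that $\mathcal T_1$ and $\mathcal T_2$ generate.
\end{proof}

\subsection{Proof of Theorem \ref{strat}} Since $\det C_\m\ne0$, Proposition \ref{dichotomy} gives a heredity ideal $I_1$ of some order $j_1$. By Lemma \ref{quotient}, the algebra $\m/I_1$ is zero or satisfies all the hypotheses of the theorem. It has one simple module fewer than $\m$. All three assertions follow by induction from Lemma \ref{quotient}. \hfill$\square$

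\section{\bf Bimodules attached to triangulated subcategories}

\subsection{} Theorem \ref{glue} needs standard functors, whereas condition (iv) of Theorem \ref{main} provides only abstract equivalences. The following proposition closes this gap. Its lifting step is of the kind used by M. Auslander, S. Ding and \O. Solberg [ADS].

\begin{prop}\label{lift}
Let $\m$ be Gorenstein, and let $\mathcal U$ be a triangulated subcategory of $\sg(\m)$ which is triangle equivalent to $\sg(R_j)$, with $j\ge2$. Then there is a $\m$-$R_j$-bimodule $Y$, projective on both sides, such that $Y\otimes_{R_j}-$ induces an equivalence $\sg(R_j)\to\mathcal U$.
\end{prop}

\begin{proof}
Let $X\in\GP(\m)$ correspond to the simple $R_j$-module $k$. Then $\underline{\Hom}(X,X[r])$ is one-dimensional for all $r$, and each nonzero map $X\to X[2]$ is invertible. Put $Y_1=X$. Let $Y_2$ be a nonsplit extension of $X$ by $X$, with $x$ acting as $Y_2\to X\to Y_2$.

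For $2\le i\le j$ we construct a $\m$-$R_i$-bimodule $Y_i$, free over $R_i$, such that $Y_i/Y_ix^{i-1}\cong Y_{i-1}$, and such that $_\m Y_i$ lies in $\mathcal U$ and corresponds to the $R_j$-module $R_i$. This is done for $i=2$. Suppose $Y_i$ is given, with $2\le i<j$. Let $\theta\in\Ext^2_\m(X,X)$ be the class of
$$0\longrightarrow X\longrightarrow Y_i\stackrel x\longrightarrow Y_i\stackrel\pi\longrightarrow X\longrightarrow0.$$
It is the Yoneda product of the sequences
$$\alpha:\ 0\to X\to Y_i\stackrel q\to Y_{i-1}\to0,\qquad\beta:\ 0\to Y_{i-1}\stackrel s\to Y_i\stackrel\pi\to X\to0,$$
where $sq$ is multiplication by $x$.

We claim that $\theta=0$. We have $\theta\pi=0$. If $\theta\ne0$, then $\theta$ is invertible in $\mathcal U$, so $\pi$ vanishes there. The triangle of $\beta$ then gives $Y_{i-1}\cong Y_i\oplus X[-1]$. This is impossible, since $R_{i-1}$ is indecomposable and $R_i$ is nonzero in $\sg(R_j)$.

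As $\theta=0$, the sequence $\alpha$ is the pullback along $s$ of some $0\to X\to E\stackrel p\to Y_i\to0$. So there is an embedding $t:Y_i\to E$ with $pt=sq$ and $t(Y_ix^{i-1})=\Ker p$. Let $x$ act on $E$ as $tp$. Then $p$ commutes with $x$, and $(tp)^r=t(sq)^{r-1}p$. Hence $Ex^{i+1}=0$, and $Ex^i=\Ker p$ has dimension $\dim X$. Since $\dim E=(i+1)\dim X$, the module $E$ is free over $R_{i+1}$, and $E/Ex^i\cong Y_i$.

The pullback of $0\to X\to E\to Y_i\to0$ to $Y_ix^{i-1}$ has middle term $Ex^{i-1}\cong E/Ex^2\cong Y_2$, and it does not split over $\m$. So the sequence defines a nonzero element of $\underline{\Hom}(Y_i,X[1])\cong\Ext^1_{R_j}(R_i,k)\cong k$. Therefore $E$ corresponds to $R_{i+1}$, and we put $Y_{i+1}=E$.

Now let $Y=Y_j$. It is Gorenstein-projective over $\m$ and zero in $\sg(\m)$, hence projective. The functor $Y\otimes_{R_j}-$ sends $k$ to $X$, and it sends the nonsplit self-extension of $k$ to $Y_2$. So it is bijective on $\underline{\Hom}(k,k[r])$ for $r=0,1$, and then for all $r$ since $k\cong k[2]$. As $k$ generates $\sg(R_j)$ and $X$ generates $\mathcal U$, the functor is fully faithful with image $\mathcal U$.
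\end{proof}

\subsection{Proof of Theorem \ref{main}} The implications ${\rm(iii)}\Longrightarrow{\rm(ii)}\Longrightarrow{\rm(i)}$ are trivial.

${\rm(i)}\Longrightarrow{\rm(iv)}$: Both $2$-periodicity and finiteness of the Grothendieck group pass to $\sg(\Gamma)$. So Theorem \ref{strat} applies to $\Gamma$.

${\rm(iv)}\Longrightarrow{\rm(iii)}$: If $\sg(\m)=0$, take $\Gamma=R_1$. Otherwise discard the zero components. By Proposition \ref{lift}, each remaining component is the image of a fully faithful standard functor from some $\sg(R_j)$. Since $\gd R_j=0$, Theorem \ref{glue} gives (iii). \hfill$\square$

\section{\bf Singularity categories without monomorphism models}

\subsection{Proof of Corollary \ref{obstruction}(1)} Let $A$ be given by the quiver with arrows $a,c:1\to2$ and $b:2\to1$, and the relations $ba=0=cb$, where paths are composed from right to left. Algebras of this kind go back to D. Happel [H]. A basis of $A$ is
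$$e_1,\ e_2,\ a,\ b,\ c,\ bc,\ ab,\ abc.$$
The longest path all of whose subpaths of length two are relations is $cba$, so $A$ has global dimension $3$. Up to transposition, $C_A=\left[\begin{smallmatrix}2&1\\3&2\end{smallmatrix}\right]$. Hence
$$\dim\End_A\big((Ae_1)^u\oplus(Ae_2)^v\big)=2(u+v)^2,\eqno(5.1)$$
which is even.

Put $\m=A\otimes_kR_2$. Then $\dim\m=16$, $\gd\m=3$ by (G5), and $K_0(\sg(\m))={\rm Coker}(2C_A)\cong(\mathbb Z/2)^2$. Each $X\in\GP(\m)$ is projective over $A$. Write $\varepsilon$ for the action of $x$ on $X$, and $X^-$ for the same $A$-module with $x$ acting as $-\varepsilon$. The exact sequence
$$0\longrightarrow X^-\longrightarrow\m\otimes_AX\longrightarrow X\longrightarrow0$$
gives $X[-1]\cong X^-$. So $\sg(\m)$ is $2$-periodic.

Suppose that condition (iv) holds. The Grothendieck group is then a direct sum of the groups $\mathbb Z/j_r$, so some component is $\sg(R_2)$. Thus there is an indecomposable nonprojective $X\in\GP(\m)$ with $\underline{\End}(X)=k$ and $X\cong X[-1]$. It follows that $X\cong X^-$ as modules.

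On $E=\End_A(X)$ define $\delta_\pm(f)=\varepsilon f\pm f\varepsilon$. Then $\Ker\delta_-=\End_\m(X)$ and $\Ker\delta_+=\Hom_\m(X^-,X)$. So $\delta_+$ and $\delta_-$ have the same rank $r$. The endomorphisms which factor through a projective module are those which factor through $\m\otimes_AX\to X$, and these form $\Ima\delta_+$. Therefore
$$1=\dim\underline{\End}(X)=\dim E-2r,$$
contradicting (5.1). \hfill$\square$

\subsection{Proof of Corollary \ref{obstruction}(2)} Let $\mathcal T\ne0$ be the singularity category of $R$. It is $2$-periodic. If $\Hom(X,Y[r])=0$ for all $r$, then $X=0$ or $Y=0$, by the theory of support varieties over hypersurfaces [AvB].

Suppose $\mathcal T\cong\sg(\Gamma)$ with $\gd\Gamma\le2$, and choose such a $\Gamma$ with the fewest simple modules. Apply Proposition \ref{dichotomy}. In case (b), Lemma \ref{quotient} and the choice of $\Gamma$ give $j\ge2$. The other component of the decomposition must then vanish, so $\mathcal T\cong\sg(R_j)$. In case (a), consider for $Y\in\mathcal T$ the evaluation map
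$$\big(\Hom(X,Y)\otimes_{\mathbb C}X\big)\oplus\big(\Hom(X[1],Y)\otimes_{\mathbb C}X[1]\big)\longrightarrow Y.$$
Its cone receives no nonzero map from any shift of $X$, so it is zero. Thus $\mathcal T$ is semisimple, with two indecomposable objects exchanged by the shift.

In both cases $R$ has finite Cohen--Macaulay type, so it is a simple singularity by [BGS]. By Kn\"orrer periodicity [Kn] we may assume $d\in\{1,2\}$, and we use the known Auslander--Reiten quivers [Y].

Let $d=2$. Then $\tau$ fixes all objects, which excludes case (a), where $\tau X\cong X[1]$. The stable Auslander--Reiten quiver is the double of the Dynkin diagram, so the type is $A_{j-1}$.

Let $d=1$. Then $\tau=[1]$ on objects. In case (b), $\tau$ fixes all objects, which forces $j=2$. So $\mathcal T$ has a single indecomposable object, with endomorphism ring $\mathbb C$. But the only simple curve with a single nonfree indecomposable is $A_2$, and there the stable endomorphism ring has dimension two. In case (a) there are two nonfree indecomposables, so the type is $A_1$ or $A_4$. The shift exchanges them only for $A_1$.

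Conversely, by Kn\"orrer periodicity, type $A_{j-1}$ in even dimension gives $\sg(R_j)$. Type $A_1$ in odd dimension gives the category of $\mathbb Z/2$-graded vector spaces. This is the stable category of the selfinjective algebra given by an oriented $2$-cycle with radical square zero. \hfill$\square$

\subsection{} Two problems remain open.

\vskip5pt
{\bf 1.} \ Is every Gorenstein algebra $\m$ with $\gd\m=2$ singularly equivalent to a Gorenstein algebra $\Gamma$ with $\gd\Gamma\le1$?

\vskip5pt
{\bf 2.} \ Is there an integer $d$ such that every Gorenstein algebra is singularly equivalent to one of Gorenstein dimension at most $d$? By Corollary \ref{obstruction}, such a $d$ is at least three.

\end{document}
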